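\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\PExp}{PExp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}

\title[Components of nilpotent cones]{Irreducible components of $GL_n$- and $SL_n$-nilpotent cones in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda_{n,d}$ be the stack of semistable nilpotent Higgs bundles of rank $n$ and degree $d$ on a curve of genus $g\ge2$. For all $n$ and $d$, we count its irreducible components of each generic Jordan type. For a fixed slope, these numbers form the plethystic exponential of explicit numbers that do not depend on the degree. The case of slope zero proves a conjecture of Seroux. We also determine which components contain stable points, and so count the components of the nilpotent cone in the singular moduli space. Finally, we compute the action of the $n$-torsion of the Jacobian on the components with fixed determinant, which gives both counts for $SL_n$.
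\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g\ge2$, with canonical bundle $K$. The semistable \emph{global nilpotent cone} is the stack
\[
\Lambda_{n,d}=\{(F,\theta)\text{ semistable}\;:\;\rk F=n,\ \deg F=d,\ \theta:F\to F\otimes K\text{ nilpotent}\}.
\]
It is the zero fibre of the Hitchin map, and has pure dimension $(g-1)n^2$ \cite{La}. When $n$ and $d$ are coprime, its irreducible components give a basis of the middle homology of the moduli space of Higgs bundles. Their number is then the value at $1$ of a Kac polynomial of the quiver with $g$ loops \cite{Sc,Me}.

In this article we count the components in every degree, one Jordan type at a time. The \emph{type} of a component is the partition $\lambda$ of $n$ defined at its general point by
\[
\lambda_i=\rk\ker\theta^i-\rk\ker\theta^{i-1}.
\]
Thus $\lambda_1$ is the number of Jordan blocks of $\theta$, and the transpose of $\lambda$ lists their sizes. Let $N_g(\lambda,d)$ be the number of components of $\Lambda_{n,d}$ of type $\lambda$.

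For a nonempty partition $\lambda$, write $|\lambda|$ for its size, $s(\lambda)$ for its number of parts, and $k_a$ for the number of parts equal to $a$. We write $m\mid\lambda$ if $m$ divides every $k_a$, and then $\lambda/m$ is the partition with multiplicities $k_a/m$. Put $q_a(\lambda)=(2g-2)\sum_j\min(a,\lambda_j)$ and
\begin{equation}\label{eq:A}
A_\lambda=\frac{1}{(2g-2)\,|\lambda|\,s(\lambda)}\sum_{m\mid\lambda}\mu(m)\prod_{a\ge1}\binom{(q_a(\lambda)+k_a)/m-1}{k_a/m},
\end{equation}
where $\mu$ is the M\"obius function. In variables $x_1,x_2,\dots$, let $x^\lambda=\prod_ix_{\lambda_i}$, and define the plethystic exponential by
\[
\PExp\Big(\sum_\lambda c_\lambda x^\lambda\Big)=\exp\Big(\sum_{m\ge1}\frac1m\sum_\lambda c_\lambda(x^\lambda)^m\Big).
\]
For $\nu\in\mathbb Q$, let $\cP_\nu$ be the set of nonempty partitions with $\nu|\lambda|\in\Z$.

\begin{thm}\label{thm:ss}
For every $\nu\in\mathbb Q$,
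\[
1+\sum_{\lambda\in\cP_\nu}N_g(\lambda,\nu|\lambda|)\,x^\lambda=\PExp\Big(\sum_{\lambda\in\cP_\nu}A_\lambda\,x^\lambda\Big).
\]
In particular, $N_g(\lambda,d)$ depends on $d$ only through $\gcd(|\lambda|,d)$, and it equals $A_\lambda$ when this gcd is $1$.
\end{thm}

Seroux shows that the total numbers of components in degree zero form the plethystic exponential of those in degree one \cite[Proposition 2.8]{Se}, and conjectures the same relation for components of bounded nilpotency type \cite[Conjecture 2.10]{Se}. Let $N_g^{\le a}(n,d)$ be the sum of $N_g(\lambda,d)$ over the partitions of $n$ with all parts at most $a$. In Theorem \ref{thm:ss}, take $\nu=0$, and set $x_i=t^i$ for $i\le a$ and $x_i=0$ for $i>a$. This gives the conjectured relation.

\begin{cor}\label{cor:seroux}
For every $a\ge1$,
\[
1+\sum_{n\ge1}N_g^{\le a}(n,0)\,t^n=\PExp\Big(\sum_{n\ge1}N_g^{\le a}(n,1)\,t^n\Big).
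\]
\end{cor}

We read the bound on the type as a bound on the parts of $\lambda$. With the transposed convention, which imposes $\theta^a=0$, the relation already fails for $a=1$ and $n=2$.

When $\gcd(n,d)>1$, some components of the stack are contracted in the coarse moduli space $M(n,d)$ of semistable Higgs bundles. Let $S_g(\lambda,d)$ be the number of components of type $\lambda$ that contain a stable point.

\begin{thm}\label{thm:st}
The nilpotent cone of $M(n,d)$ has exactly $S_g(\lambda,d)$ irreducible components of type $\lambda$. For every $\nu\in\mathbb Q$,
\[
1-\sum_{\lambda\in\cP_\nu}S_g(\lambda,\nu|\lambda|)\,x^\lambda=\prod_{\lambda\in\cP_\nu}(1-x^\lambda)^{A_\lambda}.
\]
\end{thm}

For $L\in\Pic^d(C)$, let $\Lambda_n^L\subset\Lambda_{n,d}$ be the locus where $\det F\cong L$. The group $\Gamma=\Jac(C)[n]$ acts on it by tensor product. Put $g_m=m(g-1)+1$, the genus of a connected \'etale cover of $C$ of degree $m$.

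\begin{thm}\label{thm:SL}
In the permutation representation of $\Gamma$ on the components of $\Lambda_n^L$ of type $\lambda$, a character of order $m$ has multiplicity $N_{g_m}(\lambda/m,d/m)$ if $m\mid\lambda$ and $m\mid d$, and zero otherwise. Hence the number of these components is
\[
\sum_{m\mid\lambda,\ m\mid d}J_{2g}(m)\,N_{g_m}(\lambda/m,d/m),\qquad J_{2g}(m)=m^{2g}\prod_{p\mid m\text{ prime}}(1-p^{-2g}).
\]
The same statements, with $S$ in place of $N$, hold for the nilpotent cone of the coarse moduli space with fixed determinant.
\end{thm}

The article is organized as follows. Section 2 recalls Bozec's stratification by Jordan type. In Section 3 we change coordinates so that his semistability inequalities describe a graphical zonotope, and components become orbits of lattice points. Section 4 counts these orbits and proves Theorem \ref{thm:ss}. Section 5 shows that the stable components are the interior orbits, by removing the contribution of the strictly semistable ones from the total. The action of $\Gamma$ is studied stratum by stratum in Section 6, and Section 7 gives examples.

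\subsection{Comparison with related results}

Our main geometric input is the description of the semistable components by linear inequalities, due to Bozec \cite{Bo} and based on the work of Bradlow, Garc\'ia-Prada, Gothen and Heinloth on chains \cite{BGGH}. Counts of these components are studied by Seroux \cite{Se}. The number \eqref{eq:A} is the value at $q=1$ found by Rodriguez Villegas \cite{RV} for his refinement of the Kac polynomial. Hua \cite{Hu} proved that these refined polynomials have nonnegative coefficients.

If Jordan types are forgotten, by setting $x_i=t^i$, the identities in Theorems \ref{thm:ss} and \ref{thm:st} are the numerical form of the PBW and freeness theorems of Davison, Hennecart and Schlegel Mejia \cite{DHS}. We claim no novelty for that specialization. Our contribution is the count for each Jordan type in non-coprime degree, the identification of the stable components, and the corresponding results for fixed determinant. The proofs use neither Hall algebras nor point counts over finite fields.

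The combinatorial method also has predecessors. Lattice points of the permutahedron fixed by a permutation were counted by Ardila, Supina and Vindas-Mel\'endez \cite{ASV}. Mauri, Migliorini and Pagaria \cite{MMP} used translated graphical zonotopes and their fixed loci for Hitchin fibres over reduced spectral curves. Orbits of break divisors were related to Donaldson--Thomas invariants of symmetric quivers in \cite{KRT,RRT}. Section 4 adapts these methods to a graph attached to a Jordan type.

\section{Nilpotent Higgs sheaves and Jordan types}

This section fixes notation and states the results that we use without proof. We write $[s]=\{1,\dots,s\}$.

\subsection{The Jordan stratification}

The \emph{class} of a coherent sheaf on $C$ is its pair (rank, degree). The possible classes are the $(r,e)\in\Z_{\ge0}\times\Z$ with $e\ge0$ if $r=0$. Let $\Coh_{(r,e)}$ be the stack of sheaves of class $(r,e)$.

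Let $(F,\theta)$ be a Higgs sheaf with $\theta^s=0\ne\theta^{s-1}$. Put $F_k=\operatorname{Im}(\theta^k)\otimes K^{-k}\subset F$ and
\[
T_k=\ker\big((F_{k-1}/F_k)\otimes K^{k-1}\to(F_k/F_{k+1})\otimes K^k\big),\qquad k\in[s].
\]
The \emph{Jordan type} of $(F,\theta)$ is the sequence $\alpha$ of the classes $\alpha_k=(r_k,d_k)$ of the $T_k$. The sheaf $F$ has a filtration with graded pieces $T_k\otimes K^{-j}$, for $0\le j<k\le s$. So its class $(n,d)$ is given by
\begin{equation}\label{eq:size}
n=\sum_kk\,r_k,\qquad d=\sum_k\big(k\,d_k-(g-1)k(k-1)r_k\big).
\end{equation}

For $I\subset[s]$, put $h_k=|I\cap[k]|$. The \emph{canonical subsheaf} $F_I=\sum_k(\ker\theta^{h_k}\cap F_{k-h_k})$ is $\theta$-invariant. Its graded pieces are the $T_k\otimes K^{-j}$ with $k-h_k\le j<k$. Therefore
\begin{equation}\label{eq:canonical}
\rk F_I=\sum_kh_kr_k,\qquad\deg F_I=\sum_k\big(h_kd_k-(g-1)h_k(2k-1-h_k)r_k\big).
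\end{equation}
In \cite[Section 2.1]{Bo} these subsheaves are indexed by the saturated regions of a staircase. There $h_k$ is the height of the region in the column of $\alpha_k$, and saturation means that $h_k-h_{k-1}\in\{0,1\}$, with $h_0=0$.

\begin{thm}[{\cite[Proposition 2.4, Corollary 2.5, Theorem 3.1]{Bo}}]\label{thm:bozec}
Let $\alpha$ be a sequence of classes with $\alpha_s\ne0$, satisfying \eqref{eq:size} with $n>0$. Let $\cJ_\alpha$ be the stack of nilpotent Higgs sheaves of Jordan type $\alpha$.
\begin{enumerate}
\item[(i)] The map $(T_k):\cJ_\alpha\to\prod_k\Coh_{\alpha_k}$ is an iterated vector bundle stack. The stack $\cJ_\alpha$ is smooth and irreducible, of dimension $(g-1)n^2$.
\item[(ii)] The stack $\cJ_\alpha$ contains a semistable point if and only if the numbers \eqref{eq:canonical} satisfy $\deg F_I\le\frac dn\rk F_I$ for all $I\subset[s]$.
\end{enumerate}
The components of $\Lambda_{n,d}$ are the closures of the nonempty loci $\cJ_\alpha\cap\Lambda_{n,d}$.
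\end{thm}

\subsection{Extensions and moduli spaces}

Semistable Higgs bundles of a fixed slope form an abelian category of finite length, closed under extensions. Its simple objects are the stable ones. For Higgs bundles $F',F''$ of ranks $n',n''$, the groups $\Ext^i(F'',F')$ are the hypercohomology of
\[
\mathcal Hom(F'',F')\to\mathcal Hom(F'',F')\otimes K
\]
(see \cite{GK}). Serre duality gives $\Ext^2(F'',F')\cong\Hom(F',F'')^*$. By Riemann--Roch, the stack of extensions $0\to F'\to F\to F''\to0$ therefore has dimension
\begin{equation}\label{eq:ext}
\dim\Ext^1(F'',F')-\hom(F'',F')=(2g-2)n'n''+\hom(F',F''),
\end{equation}
where $\hom=\dim\Hom$.

Put $p_n=(g-1)n^2+1$. The stable locus of $M(n,d)$ is smooth of dimension $2p_n$, and the Hitchin base is an affine space of dimension $p_n$ \cite{Ni}. Since stable objects have only scalar automorphisms, the stable nilpotent locus of $M(n,d)$ has dimension $p_n$.

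\section{Components and lattice points}

Fix $\nu\in\mathbb Q$. We now rewrite Theorem \ref{thm:bozec}(ii) in a form that is symmetric in the parts of $\lambda$.

\subsection{Admissible collections}

\begin{defn}
A \emph{collection} is a finite multiset $\xi=\{(\lambda_v,z_v)\}_{v\in V}$ of elements of $\Z_{>0}\times\Z$. Its \emph{type} is the partition with parts $\lambda_v$. For disjoint $I,J\subset V$, put
\[
c_{uv}=(g-1)\min(\lambda_u,\lambda_v),\qquad c(I,J)=\sum_{u\in I,\,v\in J}c_{uv},
\]
and define
\[
f_\xi(I)=\sum_{v\in I}(z_v-\nu\lambda_v)-c(I,V\setminus I).
\]
We call $\xi$ \emph{admissible} if $f_\xi(V)=0$ and $f_\xi(I)\le0$ for all $I$. A subset $I$ is then \emph{tight} if $f_\xi(I)=0$. A nonempty admissible collection is \emph{strict} if only $\emptyset$ and $V$ are tight.
\end{defn}

\begin{prop}\label{prop:bijection}
Let $\nu=d/n$. The components of $\Lambda_{n,d}$ of type $\lambda$ are in bijection with the admissible collections of type $\lambda$. Suppose that the Jordan type $\alpha$ corresponds to $\xi$.
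\begin{enumerate}
\item[(i)] If the component contains a stable point, then $\xi$ is strict.
\item[(ii)] The number $\gcd\{k:\alpha_k\ne0\}$ is the gcd of the multiplicities of the multiset $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
A semistable Higgs sheaf of positive rank is torsion free. So we only need to consider Jordan types with $r_s>0$. For such a type, define
\[
\lambda_i=\sum_{k\ge i}r_k,\qquad z_i=\sum_{k\ge i}\big(d_k-(g-1)(k-1)r_k\big),\qquad i\in[s].
\]
Here $r_k$ is the number of Jordan blocks of size $k$ at the generic point of $C$, so $\lambda$ is the type of Section 1. The change of variables is invertible over $\Z$.

The condition that $d_i\ge0$ whenever $r_i=0$ says that $z_i\ge z_{i+1}$ whenever $\lambda_i=\lambda_{i+1}$. Thus the Jordan types with $r_s>0$ are the lexicographically nonincreasing lists of pairs $(\lambda_i,z_i)$, that is, the nonempty collections. For $k<s$, we have $\alpha_k=0$ exactly when the $k$-th and $(k+1)$-th pairs coincide. So the $k$ with $\alpha_k\ne0$ are the partial sums of the multiplicities, which proves (ii).

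For $I\subset[s]$, formula \eqref{eq:canonical} gives $\rk F_I=\sum_{i\in I}\lambda_i$ and
\[
\deg F_I=\sum_{i\in I}z_i-(g-1)\sum_kr_k\,h_k(k-h_k).
\]
The number $h_k(k-h_k)$ counts the pairs $i\in I$, $j\notin I$ with $\max(i,j)\le k$. Also $\sum_{k\ge\max(i,j)}r_k=\min(\lambda_i,\lambda_j)$. Hence
\[
\deg F_I-\nu\rk F_I=f_\xi(I),
\]
and the bijection follows from Theorem \ref{thm:bozec}.

Stability is open, so a component with a stable point has one in $\cJ_\alpha$. For $\emptyset\ne I\ne[s]$, the invariant subsheaf $F_I$ has rank strictly between $0$ and $n$. Therefore $f_\xi(I)<0$, which proves (i).
\end{proof}

\begin{lem}\label{lem:chain}
For any collection $\xi$, the subsets on which $f_\xi$ attains its maximum form a chain. Each of them is preserved by every permutation of $V$ that preserves the pairs $(\lambda_v,z_v)$.
\end{lem}

\begin{proof}
We have
\[
f_\xi(I\cup J)+f_\xi(I\cap J)=f_\xi(I)+f_\xi(J)+2c(I\setminus J,J\setminus I).
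\]
If $I$ and $J$ both attain the maximum, the last term vanishes. All $c_{uv}$ are positive, so $I$ and $J$ are nested. A chain has at most one member of each cardinality, which gives the second claim.
\end{proof}

\subsection{Zonotopes}

Fix $\lambda$ with $s$ parts. Let $W_\lambda=\prod_a\mathfrak S_{k_a}$ be the group of permutations of $[s]$ that preserve the parts. It preserves the zonotope
\[
Z_\lambda=\nu\lambda+\sum_{u<v}[-1,1]\,c_{uv}(e_u-e_v)\subset\R^s.
\]
By the feasibility theorem for flows \cite{Ga}, a vector $y$ can be written as $\sum_{u<v}t_{uv}(e_u-e_v)$ with $|t_{uv}|\le c_{uv}$ if and only if $\sum_vy_v=0$ and $\sum_{v\in I}y_v\le c(I,[s]\setminus I)$ for all $I$. Proposition \ref{prop:bijection} therefore gives
\begin{equation}\label{eq:orbits}
N_g(\lambda,\nu|\lambda|)=\big|(Z_\lambda\cap\Z^s)/W_\lambda\big|,\qquad\lambda\in\cP_\nu.
\end{equation}
If $\lambda\notin\cP_\nu$, then $Z_\lambda$ has no lattice points.

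We will use the following formula of Ardila, Beck and McWhirter, which extends a formula of Stanley. It comes from tiling a zonotope by half-open parallelotopes.

\begin{prop}[{\cite[Proposition 3.1]{ABM}}]\label{prop:ABM}
Let $U\subset\Z^t$ be a finite family and let $y\in\mathbb Q^t$. The number of lattice points in $y+\sum_{u\in U}[0,1]u$ is
\[
\sum_{U'}\,[\,\R U'\cap\Z^t:\Z U'\,],
\]
where $U'$ runs over the linearly independent subfamilies of $U$ for which $y+\R U'$ contains a lattice point.
\end{prop}

\section{The semistable case}

We prove Theorem \ref{thm:ss} by applying Burnside's lemma to \eqref{eq:orbits}.

\subsection{Lattice points fixed by a permutation}

A permutation $\sigma\in W_\lambda$ with $t$ cycles gives a family $\rho=((\ell_i,a_i))_{i\in[t]}$. Here $\ell_i$ is the length of the $i$-th cycle, and $a_i$ is the common value of the parts that it permutes.

Conversely, let $\rho$ be any nonempty finite family of pairs of positive integers. Let $\lambda(\rho)$ be the partition formed by taking $\ell_i$ copies of $a_i$ for each $i$, and let $\delta(\rho)=\gcd_i\ell_i$. Define
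\[
\tau(\rho)=\frac{\prod_iq_{a_i}(\lambda(\rho))}{(2g-2)\,|\lambda(\rho)|\,s(\lambda(\rho))},\qquad
w(\rho)=\begin{cases}\delta(\rho)\tau(\rho)&\text{if }\nu|\lambda(\rho)|\in\delta(\rho)\Z,\\0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:fixed}
The number of lattice points of $Z_\lambda$ fixed by $\sigma$ is
\[
\sum_\pi\prod_{B\in\pi}w(\rho|_B),
\]
where $\pi$ runs over the set partitions of $[t]$.
\end{prop}

\begin{proof}
Let $\varepsilon_i$ be the indicator vector of the $i$-th cycle. These vectors are a basis of the fixed lattice, which we identify with $\Z^t$. Since $Z_\lambda$ is convex and invariant, its fixed locus is its image under averaging over $\langle\sigma\rangle$.

Averaging sends $e_u$ to $\varepsilon_i/\ell_i$ when $u$ lies in the $i$-th cycle. So the segments within a cycle collapse to zero. Put
\[
b_{ij}=(2g-2)\min(a_i,a_j),\qquad u_{ij}=b_{ij}(\ell_j\varepsilon_i-\ell_i\varepsilon_j).
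\]
The images of the $\ell_i\ell_j$ segments between cycles $i$ and $j$ add up to $[-\frac12,\frac12]u_{ij}$. Since $u_{ij}/2$ is integral, the fixed locus is an integer translate of
\[
\nu\sum_ia_i\varepsilon_i+\sum_{i<j}[0,1]u_{ij}.
\]

We apply Proposition \ref{prop:ABM}. The map $\phi(\varepsilon_i)=\ell_i\varepsilon_i$ sends $u_{ij}$ to $b_{ij}\ell_i\ell_j(\varepsilon_i-\varepsilon_j)$. So the independent subfamilies are the forests on $[t]$. Both the index and the lattice point condition split over the connected components of a forest.

Consider a tree $T$ with vertex set $B$, and let $\delta=\delta(\rho|_B)$. Its span is
\[
H=\Big\{y\in\R^B:\sum_{i\in B}\ell_iy_i=0\Big\}.
\]
The translate $\nu(a_i)_{i\in B}+H$ contains a lattice point if and only if $\nu\sum_{i\in B}\ell_ia_i\in\delta\Z$. This is the condition in the definition of $w(\rho|_B)$.

Let $Q\subset\Z^B$ be the lattice of vectors with coordinate sum zero. The lattice $\phi(\Z^B)$ has index $\prod_{i\in B}\ell_i$ in $\Z^B$, and its coordinate sums form $\delta\Z$. Hence $\phi(H\cap\Z^B)=\phi(\Z^B)\cap Q$ has index $\delta^{-1}\prod_{i\in B}\ell_i$ in $Q$. The vectors $\varepsilon_i-\varepsilon_j$, for $ij\in T$, are a basis of $Q$. So the index attached to $T$ is
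\[
\delta\cdot\frac{\prod_{ij\in T}b_{ij}\ell_i\ell_j}{\prod_{i\in B}\ell_i}.
\]
By Lemma \ref{lem:trees} below, the sum of these indices over all trees on $B$ is $\delta\,\tau(\rho|_B)$.
\end{proof}

It remains to evaluate the sum over trees.

\begin{lem}\label{lem:trees}
For every family $\rho=((\ell_i,a_i))_{i\in[t]}$,
\[
\sum_{T\text{ tree on }[t]}\ \prod_{ij\in T}b_{ij}\ell_i\ell_j=\tau(\rho)\prod_i\ell_i.
\]
\end{lem}

\begin{proof}
Put $\lambda=\lambda(\rho)$, order the family so that $a_1\ge\dots\ge a_t$, and call the left side $\kappa$. Consider the operator
\[
(\Delta y)_j=\sum_kb_{jk}\ell_k(y_j-y_k).
\]
It is the Laplacian with edge weights $b_{jk}\ell_j\ell_k$, with its $j$-th row divided by $\ell_j$. By the matrix-tree theorem, the sum of its principal minors of size $t-1$ is $\kappa\,s(\lambda)/\prod_i\ell_i$.

The constant vector lies in the kernel of $\Delta$. For $2\le i\le t$, put $L_i=\ell_1+\dots+\ell_{i-1}$ and
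\[
y=(\underbrace{\ell_i,\dots,\ell_i}_{i-1},-L_i,0,\dots,0).
\]
For $j>i$ we get $(\Delta y)_j=-(2g-2)a_j\sum_k\ell_ky_k=0$. For $j\le i$ we get
\[
(\Delta y)_j=(2g-2)\Big(a_i(L_i+\ell_i)+\sum_{k>i}\ell_ka_k\Big)y_j=q_{a_i}(\lambda)\,y_j.
\]
These $t-1$ vectors and the constant vector form a basis. Thus
\[
\frac{\kappa\,s(\lambda)}{\prod_i\ell_i}=\prod_{i=2}^tq_{a_i}(\lambda).
\]
Since $q_{a_1}(\lambda)=(2g-2)|\lambda|$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ss}}

For an ordered family $\rho$ of $t$ pairs, put
\[
X(\rho)=\frac1{t!}\prod_{i=1}^t\frac{x_{a_i}^{\ell_i}}{\ell_i}.
\]
Summing $X$ over the distinct orderings of $\rho$ gives $x^{\lambda(\rho)}$ times the proportion of elements of $W_{\lambda(\rho)}$ with these cycles. By \eqref{eq:orbits}, Burnside's lemma and Proposition \ref{prop:fixed}, the left side of the theorem is
\[
1+\sum_\rho X(\rho)\sum_\pi\prod_{B\in\pi}w(\rho|_B)=\exp\Big(\sum_\rho w(\rho)X(\rho)\Big).
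\]
The equality is the exponential formula for set partitions.

Every $\rho$ is obtained from a unique family $\rho_0$ with $\delta(\rho_0)=1$ by multiplying all the $\ell_i$ by $m=\delta(\rho)$. This multiplies each of $q_a(\lambda)$, $|\lambda|$ and $s(\lambda)$ by $m$. If $\psi_m$ is the substitution $x_a\mapsto x_a^m$, then
\begin{equation}\label{eq:scaling}
\tau(\rho)=m^{t-2}\tau(\rho_0),\qquad X(\rho)=m^{-t}\psi_mX(\rho_0).
\end{equation}
The condition $\nu|\lambda(\rho)|\in m\Z$ says that $\lambda(\rho_0)\in\cP_\nu$. Define numbers $A'_\lambda$, independent of $\nu$, by
\[
\sum_\lambda A'_\lambda x^\lambda=\sum_{\delta(\rho_0)=1}\tau(\rho_0)X(\rho_0).
\]
Then
\[
\sum_\rho w(\rho)X(\rho)=\sum_{m\ge1}\frac1m\,\psi_m\Big(\sum_{\lambda\in\cP_\nu}A'_\lambda x^\lambda\Big).
\]
This proves the identity of the theorem with $A'_\lambda$ in place of $A_\lambda$.

To compute $A'_\lambda$, let $B_\lambda$ be the coefficient of $x^\lambda$ in $\sum_\rho\tau(\rho)X(\rho)$, summed over all families. From $\exp(q\sum_\ell x^\ell/\ell)=(1-x)^{-q}$ we obtain
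\[
B_\lambda=\frac1{(2g-2)\,|\lambda|\,s(\lambda)}\prod_a\binom{q_a(\lambda)+k_a-1}{k_a}.
\]
By \eqref{eq:scaling}, $B_\lambda=\sum_{m\mid\lambda}m^{-2}A'_{\lambda/m}$. M\"obius inversion gives $A'_\lambda=\sum_{m\mid\lambda}\mu(m)m^{-2}B_{\lambda/m}$, which is \eqref{eq:A}.

Finally, $\cP_{d/n}$ consists of the partitions whose size is a positive multiple of $n/\gcd(n,d)$. So it depends on $d$ only through this gcd. If the gcd is $1$, it contains no partition of size less than $n$, and hence $N_g(\lambda,d)=A_\lambda$ for $|\lambda|=n$. \qed

\section{The stable case}

We now prove the converse of Proposition \ref{prop:bijection}(i).

\begin{thm}\label{thm:strict}
A component of $\Lambda_{n,d}$ contains a stable point if and only if its collection is strict.
\end{thm}

The proof compares two recursions, one for collections and one for components. Fix $\nu$. All ranks $n$ in this section satisfy $\nu n\in\Z$. We write $\Lambda_n=\Lambda_{n,\nu n}$, and $\Lambda_0$ is a point.

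\subsection{Factorization of collections}

\begin{prop}\label{prop:factor}
Nonempty admissible collections $\xi$ are in bijection with pairs $(\xi',\xi'')$, where $\xi'$ is strict and $\xi''$ is admissible and possibly empty. The type of $\xi$ is the union of the types of $\xi'$ and $\xi''$.
\end{prop}

\begin{proof}
Let $\xi'$ and $\xi''$ be collections indexed by $V'$ and $V''$. Define $\xi$ on $V'\sqcup V''$ by keeping the $\lambda_v$ and setting
\[
z_v=z'_v+c(\{v\},V'')\quad(v\in V'),\qquad z_v=z''_v-c(\{v\},V')\quad(v\in V'').
\]
Conversely, $\xi$ and the subset $V'$ determine $\xi'$ and $\xi''$. For $I'\subset V'$ and $I''\subset V''$, expanding the definitions gives
\begin{equation}\label{eq:product}
f_\xi(I'\sqcup I'')=f_{\xi'}(I')+f_{\xi''}(I'')-2c(I'',V'\setminus I').
\end{equation}
So if $\xi'$ and $\xi''$ are admissible, then $\xi$ is admissible and $V'$ is tight. The converse follows from \eqref{eq:product} by taking first $I''=\emptyset$ and then $I'=V'$.

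The case $I''=\emptyset$ also shows that $\xi'$ is strict exactly when $V'$ is a minimal nonempty tight set. By Lemma \ref{lem:chain}, every nonempty admissible collection has exactly one such set.
\end{proof}

\subsection{Stable subobjects of a general point}

The next estimate shows that the last term of \eqref{eq:ext} creates no additional components. It follows the pattern of the dimension counts for preprojective algebras, as in \cite{CB}.

Let $F\in\Lambda_n$, and let $G$ be stable of slope $\nu$ with $\hom(G,F)=a\ge1$. Evaluation embeds $G^{\oplus a}$ in $F$. So $G$ is nilpotent, and the quotient is again semistable and nilpotent. Fix a rank $m$. For $a\ge1$ and $b\ge0$, let $Y_n(a,b)\subset\Lambda_n$ be the constructible locus of those $F$ that admit such a $G$ of rank $m$ with
\[
\hom(G,F)=a,\qquad\hom(G,F/G^{\oplus a})=b.
\]

\begin{lem}\label{lem:codim}
With $p=p_m$, we have
\[
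(g-1)n^2-\dim Y_n(a,b)\ge(p-\tfrac12)(a^2-1)+(p-1)b^2.
\]
In particular, $Y_n(a,b)$ is nowhere dense in $\Lambda_n$ unless $(a,b)=(1,0)$.
\end{lem}

\begin{proof}
We use induction on $n$. Put $n''=n-am$. The locus $Y_n(a,b)$ lies in the image of the stack of exact sequences
\[
0\to G^{\oplus a}\to F\to F''\to0,\qquad F''\in\Lambda_{n''},\quad\hom(G,F'')=b.
\]
The map to $\Lambda_n$ is representable, so it suffices to bound the dimension of this stack. By \eqref{eq:ext}, its fibres over the stack of pairs $(G^{\oplus a},F'')$ have dimension $(2g-2)amn''+ab$. The automorphism group of $G^{\oplus a}$ has dimension $a^2$, and
\[
(g-1)n^2-(g-1)(n'')^2-(2g-2)amn''=(p-1)a^2.
\]

Suppose $b=0$. The isomorphism class of $G$ varies in a variety of dimension $p$, so the stack of pairs has dimension at most $p-a^2+(g-1)(n'')^2$. The codimension is then at least $p(a^2-1)$, which is enough.

Suppose $b\ge1$. For each $F''$ there are finitely many choices of $G$, since $G$ is a composition factor of $F''$. Moreover, $F''\in Y_{n''}(b,b')$ for some $b'$. By induction, the stack of pairs has dimension at most
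\[
-a^2+(g-1)(n'')^2-(p-\tfrac12)(b^2-1).
\]
So the codimension is at least
\[
pa^2-ab+(p-\tfrac12)(b^2-1)=(p-\tfrac12)(a^2-1)+(p-1)b^2+\tfrac12(a-b)^2.
\]
The last assertion holds because $p\ge2$ and $\Lambda_n$ has pure dimension $(g-1)n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Let $N_n$ be the number of components of $\Lambda_n$, and let $S_n$ be the number of those that contain a stable point. Let $R_n$ be the number of strict collections whose type has size $n$. Propositions \ref{prop:bijection} and \ref{prop:factor} give
\begin{equation}\label{eq:comb}
S_n\le R_n,\qquad N_n=\sum_{0<m\le n}R_mN_{n-m}\quad(n>0),\qquad N_0=1.
\end{equation}

For $0<m<n$, let $U_m\subset\Lambda_m\times\Lambda_{n-m}$ be the open substack of pairs $(G,F'')$ with $G$ stable and $\Hom(G,F'')=0$. It has at most $S_mN_{n-m}$ irreducible components. On $U_m$ we have $\Ext^2(F'',G)=0$. Hence the stack $E_m$ of extensions $0\to G\to F\to F''\to0$ is a vector bundle stack over $U_m$, and has the same number of components.

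Let $X$ be a component of $\Lambda_n$ without stable points. A general $F\in X$ has a proper stable subobject $G$ of slope $\nu$. By Lemma \ref{lem:codim}, $\hom(G,F)=1$ and $\Hom(G,F/G)=0$. So $X$ lies in the closure of the image of a component of some $E_m$. That closure is irreducible, so it equals $X$. This shows that
\[
N_n-S_n\le\sum_{0<m<n}S_mN_{n-m}.
\]
By \eqref{eq:comb}, the right side is at most $N_n-R_n$. Thus $S_n\ge R_n$, and hence $S_n=R_n$. Every component with a stable point has a strict collection, so every strict collection arises in this way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:st}}

Let $\mathbf N$ be the series in Theorem \ref{thm:ss}, and let $\mathbf S=\sum_{\lambda\in\cP_\nu}S_g(\lambda,\nu|\lambda|)x^\lambda$. Theorem \ref{thm:strict} and Proposition \ref{prop:factor} give $\mathbf N=1+\mathbf S\mathbf N$. Hence
\[
1-\mathbf S=\mathbf N^{-1}=\prod_{\lambda\in\cP_\nu}(1-x^\lambda)^{A_\lambda}.
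\]

It remains to check the standard fact that stable points are dense in the nilpotent cone of $M(n,d)$. Locally over the stack of bundles, the traceless Higgs fields form the kernel of a map of vector bundles whose ranks differ by $(n^2-1)(g-1)$. So every component of the stack of semistable Higgs bundles has dimension at least
\[
n^2(g-1)+(n^2-1)(g-1)+g=2p_n-1.
\]
Since $\dim\Lambda_n=p_n-1$, a component that meets $\Lambda_n$ dominates the Hitchin base. Its general point has an integral spectral curve, and is therefore stable.

Thus the nilpotent cone of $M(n,d)$ lies in the closure of the stable locus, which has pure dimension $2p_n$. It is cut out there by $p_n$ equations, so each of its components has dimension at least $p_n$. On the other hand, direct sums of $t\ge2$ stable nilpotent objects of ranks $n_i$ form a family of dimension at most
\[
\sum_ip_{n_i}=p_n+t-1-(2g-2)\sum_{i<j}n_in_j<p_n.
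\]
So every component contains a stable point. \qed

\section{The fixed determinant case}

We study the action of $\Gamma$ separately on each Jordan stratum. It is governed by a greatest common divisor of block sizes, as happens for the central action on the strata of free group character varieties in \cite{FNZ}. For a collection $\xi$, let $\delta(\xi)$ be the gcd of its multiplicities. It divides the size of the type of $\xi$.

\begin{prop}\label{prop:orbit}
Let $\xi$ be the collection of a component of $\Lambda_{n,d}$, with Jordan type $\alpha$. The components of $\Lambda_n^L$ with general Jordan type $\alpha$ form one $\Gamma$-orbit, isomorphic to $\Gamma/\delta(\xi)\Gamma$. They contain stable points if and only if $\xi$ is strict. Every component of $\Lambda_n^L$ arises in this way.
\end{prop}

\begin{proof}
The map $\Jac(C)\to\Pic^d(C)$, $P\mapsto L\otimes P^n$, is an \'etale $\Gamma$-torsor. Its pullback under the determinant is the tensor product map
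\begin{equation}\label{eq:torsor}
\Lambda_n^L\times\Jac(C)\to\Lambda_{n,d}.
\end{equation}
So every component of the source maps onto a component of the target.

The same pullback defines a $\Gamma$-torsor over the smooth irreducible stack $\cJ_\alpha$. Its connected components are irreducible, and each maps onto $\cJ_\alpha$. Hence each meets the semistable locus, and each meets the stable locus exactly when $\xi$ is strict. They therefore correspond to the components of $\Lambda_n^L$ that we want to count. As a $\Gamma$-set, they form the quotient of $\Gamma=H_1(\Jac(C),\Z/n)$ by the monodromy group of the torsor.

The filtration of Section 2.1 gives
\[
\det F\cong\bigotimes_k(\det T_k)^{k}\otimes K^{-\sum_kr_k\binom k2}.
\]
Thus the torsor is pulled back from $\prod_k\Coh_{\alpha_k}$. By Theorem \ref{thm:bozec}(i), this pullback does not change the monodromy group.

If $\alpha_k\ne0$, then $\det:\Coh_{\alpha_k}\to\Pic^{d_k}(C)$ is surjective on first homology. To see this, consider the family, parametrized by $x\in C$, given by $\mathcal O_x\oplus T$ if $r_k=0$ and by $P(x)\oplus T$ if $r_k>0$. Here $T$ is a suitable fixed sheaf and $P$ is a suitable fixed line bundle. The determinant of this family is an Abel--Jacobi map, which is an isomorphism on $H_1$.

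So the monodromy group is $\sum_{\alpha_k\ne0}k\Gamma$. By Proposition \ref{prop:bijection}(ii), it equals $\delta(\xi)\Gamma$.
\end{proof}

Write $m\xi_0$ for the collection made of $m$ copies of $\xi_0$.

\begin{lem}\label{lem:cover}
The collection $m\xi_0$ is admissible (respectively, strict) for genus $g$ if and only if $\xi_0$ is admissible (respectively, strict) for genus $g_m$, with the same slope.
\end{lem}

\begin{proof}
We indicate the genus by a superscript. Let $mI$ consist of all the copies of the elements of $I$. Since $m^2(g-1)=m(g_m-1)$, we have
\[
f^{g}_{m\xi_0}(mI)=m\,f^{g_m}_{\xi_0}(I).
\]
By Lemma \ref{lem:chain}, every subset that maximizes $f^g_{m\xi_0}$ has the form $mI$. So the two maxima differ by the factor $m$, and the maximizing subsets correspond.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SL}]
A character of order $m$ occurs once in the permutation representation on $\Gamma/\delta(\xi)\Gamma$ if $m\mid\delta(\xi)$, and does not occur otherwise. By Proposition \ref{prop:orbit}, its total multiplicity is the number of admissible collections of type $\lambda$ of the form $m\xi_0$.

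There are none unless $m\mid\lambda$ and $m\mid d$, because $d=\sum_vz_v$. If both conditions hold, Lemma \ref{lem:cover} shows that there are $N_{g_m}(\lambda/m,d/m)$. The group $\Gamma\cong(\Z/n)^{2g}$ has $J_{2g}(m)$ characters of order $m$ for each $m\mid n$, which gives the total.

Restricting to strict collections gives the statements with $S$ in place of $N$. These count all the components in the coarse space. Indeed, \eqref{eq:torsor} also gives an \'etale torsor of coarse spaces, so stable points are dense by Section 5.3.
\end{proof}

In degree zero, the result has the shape of the endoscopic decompositions of topological mirror symmetry \cite{HT,MS}. For $\gamma\in\Gamma$ of order $m(\gamma)$, let $C_\gamma\to C$ be the associated connected cyclic \'etale cover, which has genus $g_{m(\gamma)}$. Summing Theorem \ref{thm:SL} over $\lambda$ gives the following.

\begin{cor}
The number of components of the semistable $SL_n$-nilpotent cone of $C$ is
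\[
\sum_{\gamma\in\Gamma}\big|\operatorname{Irr}\Lambda_{n/m(\gamma),\,0}(C_\gamma)\big|.
\]
The same equality holds with coarse moduli spaces on both sides.
\end{cor}

\section{Explicit computations}

Formula \eqref{eq:A} and Theorems \ref{thm:ss}, \ref{thm:st} and \ref{thm:SL} give every count by a finite calculation.

\begin{example}
Put $h=g-1$. Then $A_{(n)}=1$, $A_{(1,1)}=h$, $A_{(2,1)}=2h$ and $A_{(1,1,1)}=h(2h+1)$. In degree zero we obtain
\[
\begin{array}{c|cc|ccc}
\lambda&(2)&(1,1)&(3)&(2,1)&(1,1,1)\\\hline
N_g(\lambda,0)&1&h+1&1&2h+1&2h^2+2h+1\\
S_g(\lambda,0)&1&h&1&2h-1&2h^2
\end{array}
\]
So the nilpotent cones of $M(2,0)$ and $M(3,0)$ have $g$ and $2g(g-1)$ components. With trivial determinant they have $2^{2g}+g-1$ and $3^{2g}+2g(g-1)-1$ components. The first of these is the classical count for $SL_2$.
\end{example}

\begin{example}
For $g=2$ and $n=4$, the three values of $\gcd(n,d)$ give
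\[
\begin{array}{c|ccccc|c}
\lambda&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)&\text{total}\\\hline
N_2(\lambda,1)=S_2(\lambda,1)&1&2&2&7&10&22\\
N_2(\lambda,2)&1&2&3&8&11&25\\
S_2(\lambda,2)&1&2&2&6&10&21\\
N_2(\lambda,0)&1&3&3&11&16&34\\
S_2(\lambda,0)&1&1&2&4&7&15
\end{array}
\]
\end{example}

\end{document}
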